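# The phase diagram of zero-temperature Ising dynamics with biased tie-breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider zero-temperature Glauber dynamics on $\mathbb Z^d$, started from independent spins with plus density $p$, with ties resolved to plus with probability $q$. For $d=2$ and every $q\in(\frac12,1)$ we prove that there is $p_c(q)\in(0,\frac12)$ such that all spins fixate at plus if $p>p_c(q)$ and at minus if $p\le p_c(q)$. In particular, an arbitrarily small bias forces consensus from the symmetric initial state. For every $d\ge2$ and $q<1$ we prove fixation at minus when $p$ is small. This answers the main question of Damron, Petrov and Sivakoff.

## 1. Introduction

Each site of $\mathbb Z^d$ carries a spin, plus or minus. Initially the spins are independent, and each is plus with probability $p$. At rate one, each site adopts the majority spin of its $2d$ neighbours. In case of a tie it becomes plus with probability $q$ and minus otherwise.

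Let $\sigma_t$ be the set of plus sites at time $t$. The process *fixates at plus* if almost surely every site is eventually always plus. Fixation at minus is defined likewise. Following [DPS], put
$$q_c(p,d)=\inf\{q:\text{the process fixates at plus}\}.$$

### Previous results

For $p=q=\frac12$ and $d=2$, every spin flips infinitely often [NNS]. Camia, De Santis and Newman [CDN] proved that in this case the configuration at large times is locally striped or constant with high probability.

For $q=\frac12$ and $d\ge2$, Fontes, Schonmann and Sidoravicius [FSS] proved fixation at plus when $p$ is close to $1$. Morris [M] showed that the threshold tends to $\frac12$ as $d\to\infty$. Gheissari and Sly [GS] recently proved a planar positive-temperature analogue of [FSS].

For $q>\frac12$, Lacoin [L] studied the shrinking of a single droplet. The best result we know for random initial states is due to Damron, Petrov and Sivakoff [DPS, Theorem 1.1]:
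$$q_c(p,d)<1\qquad\text{for all }p\in(0,1),\ d\ge1.\tag{1}$$
Their Question 1 asks whether $\frac12<q_c(p,d)<1$ for some $p$ and some $d\ge2$. They also raise the problem of proving $q_c(\frac12,d)=\frac12$.

Thus, in the plane with $q>\frac12$, fixation at plus was known only when $p$ or $q$ is close enough to $1$. Fixation at minus was not known for any $p>0$ and $q>\frac12$, in any dimension.

### New results

Let $S_n=\{1,\dots,n\}\times\{0,1\}$.

**Theorem 1.** *Let $d=2$ and $\frac12<q<1$. Put $\lambda=q/(1-q)$ and $\delta=\frac1{300}\log\lambda$.*

*(a) If*
$$\mathbb P(S_n\subset\sigma_t)>e^{-\delta n}\quad\text{for some }n\ge1,\ t\ge0,\tag{$*$}$$
*then the process fixates at plus. Otherwise it fixates at minus.*

*(b) There is $p_c(q)$ with $0<p_c(q)<\frac12$ such that the process fixates at plus for $p>p_c(q)$ and at minus for $p\le p_c(q)$.*

**Theorem 2.** *For each $d\ge2$ there is $C_d<\infty$ with the following property. Let $q<1$, $\beta=3/(1-q)$ and $0<p\le\beta^{-C_d}$. Then the process fixates at minus, and for all large $t$,*
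$$\mathbb P(0\in\sigma_u\text{ for some }u\ge t)\le t^{-\log(1/p)/(30\log\beta)}.$$

**Corollary 3.** *We have $q_c(\frac12,2)=\frac12$. For every $d\ge2$ and all small $p>0$, we have $\frac12<q_c(p,d)<1$.*

Together with (1) and spin-flip symmetry, Theorem 1 describes the planar phase diagram everywhere off the line $q=\frac12$, including on the critical curve. It does not settle the conjecture that the threshold on that line is $\frac12$. For $d=2$ and $q>\frac12$, the decay in Theorem 2 cannot be faster than a power law (see the remark in Section 4).

### Method

The key idea comes from [CDN], which builds on [NNS, GNS]. Energy-lowering flips are scarce. Hence so are the local patterns from which such a flip can be reached. The remaining patterns are rigid, and positive correlations combine them into large plus regions. We make this quantitative in Section 5 and apply it in Section 6.

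With a bias, a plus square survives for a time exponential in its side. Rare squares can therefore feed a droplet that grows forever (Sections 3 and 4). Theorem 2 needs a separate counting argument (Section 7), based on the merging of boxes used in bootstrap percolation [AL].

## 2. Preliminaries

Write $Q_k=[-k,k]^d\cap\mathbb Z^d$, $Q_k(x)=x+Q_k$, $\mathbb N=\{0,1,\dots\}$ and $\rho(t)=\mathbb P(0\in\sigma_t)$.

We construct the process from four independent Poisson processes of *marks* at each site.

| Mark | Rate | Effect on the site |
|---|---|---|
| weak up | $q$ | becomes plus if it has at least $d$ plus neighbours |
| strong up | $1-q$ | becomes plus if it has at least $d+1$ plus neighbours |
| weak down | $1-q$ | becomes minus if it has at least $d$ minus neighbours |
| strong down | $q$ | becomes minus if it has at least $d+1$ minus neighbours |

Let $\sigma^A$ be the process started from $A$ with these marks. We use the following standard facts.

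**Monotonicity.** The trajectory is increasing in the initial set and the up marks, and decreasing in the down marks. Events that are increasing in this sense are positively correlated, by Harris's inequality [LP, Theorem 20.4]. The process is also stochastically increasing in $p$ and $q$.

**Confinement.** Let $d\ge2$ and let $A$ lie in a box $B$. Then $\sigma^A$ stays in $B$ and depends only on the marks in $B$, because a site outside $B$ has at most one neighbour in $B$.

**Finite speed.** A *chain* of length $n$ is a nearest-neighbour walk $x_0,\dots,x_n$ with marks at $x_1,\dots,x_n$ at increasing times. If $\sigma^A_u$ and $\sigma^{A'}_u$ differ at $x$, then a chain during $[0,u]$ leads from $A\triangle A'$ to $x$. For $n\ge30du$,
$$\mathbb P(\text{a chain of length $n$ during $[0,u]$ ends at }x)\le\frac{(4du)^n}{n!}\le e^{-n}.\tag{2}$$

**Energy** ([NNS]). Let $d=2$. A flip is *legal* if the site disagrees with at least two neighbours, and *lowering* if it disagrees with at least three. The expected number of disagreeing edges per site at time $s$ is at most $\min\{2,4\rho(s)\}$. A lowering flip reduces the number of such edges by at least two, and other legal flips preserve it. Translation invariance therefore gives
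$$\mathbb E[\text{number of lowering flips at $0$ after time }s]\le\min\{1,2\rho(s)\}.\tag{3}$$

In Sections 3–6 we fix $d=2$, $p>0$ and $q\in(\frac12,1)$. We put $\theta=\lambda^{1/3}$, so that $\delta=\frac1{100}\log\theta$. The positive constants $c,C$ may depend on $p$ and $q$. Lemmas with a hypothesis on $\sigma_0$ hold for every deterministic initial state satisfying it. We apply them at stopping times by the strong Markov property.

## 3. Stability and growth of squares

Start with exactly the quadrant $\mathbb N^2$ plus. The minus sites in the quadrant then form a Young diagram $Y_u$, that is, a finite down-set of $\mathbb N^2$. An addable cell is added at a weak down mark, and a removable cell is removed at a weak up mark. We call this the *corner process*, and we allow any initial diagram. Define
$$V(Y)=\sum_{v\in Y}\theta^{2v_1+v_2},\qquad V'(Y)=\sum_{v\in Y}\theta^{v_1+2v_2},$$
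$$Z(a,b)=\{v\in\mathbb N^2:2v_1+v_2<a,\ v_1+2v_2<b\}.$$
The next lemma uses a form of Gärtner's exponential transform [G].

**Lemma 4.** *(a) For $a,b,T>0$,*
$$\mathbb P(Y_u\not\subset Z(a,b)\text{ for some }u\le T)\le(V(Y_0)+T)\theta^{-a}+(V'(Y_0)+T)\theta^{-b}.$$

*(b) There is $c_0>0$ such that $\mathbb P(Y_u=\emptyset)\ge c_0$ whenever $u\ge C\log(1+V(Y_0))$.*

*Proof.* Let $f$ be the indicator of $\mathbb N^2\setminus Y$ on $\mathbb Z^2$. The mixed difference
$$f(v)-f(v-e_1)-f(v-e_2)+f(v-e_1-e_2)$$
equals $1$ if $v$ is addable, $-1$ if $v-e_1-e_2$ is removable, and $0$ otherwise. Writing $z^v=z_1^{v_1}z_2^{v_2}$, we get the polynomial identity
$$\sum_{v\text{ addable}}z^v-z_1z_2\sum_{v\text{ removable}}z^v=1-(1-z_1)(1-z_2)\sum_{v\in Y}z^v.$$
Take $z=(\theta^2,\theta)$, so that $z_1z_2=\lambda$. The generator $\mathcal L$ then satisfies
$$\mathcal LV=(1-q)\bigl[1-(\theta^2-1)(\theta-1)V\bigr].$$
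The same holds for $V'$. Since $\mathcal LV,\mathcal LV'\le1$, optional stopping gives (a).

We also get $\mathbb EV(Y_u)\le e^{-cu}V(Y_0)+C$. Under the hypothesis of (b), if $u\ge1$, then $|Y_{u-1}|\le V(Y_{u-1})$ is bounded by a constant with probability at least $\frac12$. A diagram of bounded size is empty one time unit later with probability bounded below. For large $C$, the case $u<1$ arises only when $Y_0=\emptyset$, and it is then immediate. ∎

We apply this at the four corners of a square $Q$, using inward coordinates at each corner. Choose a nonempty Young diagram in $Q$ at each corner, called a *zone*. Suppose the four zones are at mutual $\ell^1$-distance at least $3$.

The closed neighbourhood of any site meets at most one zone. So if we start from $Q$ with a Young diagram removed inside each zone, the four diagrams evolve as corner processes until one leaves its zone. The four corner processes, each stopped on leaving its zone, use disjoint sets of marks and are independent.

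Let $Q_k^\circ$ be $Q_k$ with the triangle $\{v_1+v_2<k/2\}$ removed at each corner. It contains $Q_{k/2}$ and the middle row and column of $Q_k$.

Call a configuration *$k$-seeded* if it has a plus site in each of the four rotations about the origin of $\{k+1,k+2\}\times[-k/10,k/10]$.

**Lemma 5.** *There is $c_1>0$ such that the following hold for all large $k$.*

*(a) If $Q_k\subset\sigma_0$, then $Q_k^\circ\subset\sigma_u$ for all $u\le T$, except with probability at most $8T\theta^{-k/2}$.*

*(b) If $Q_k\subset\sigma_0$ and $u\le\theta^{k/4}$, then $\mathbb P(Q_k\subset\sigma_u)\ge c_1$.*

*(c) If $Q_k^\circ\subset\sigma_0$, then $\mathbb P(Q_k\subset\sigma_{k^2})\ge c_1$.*

*(d) If $Q_k\subset\sigma_0$ and $\sigma_0$ is $k$-seeded, then $\mathbb P(Q_{k+1}\subset\sigma_{k^2})\ge c_1$.*

*Proof.* By monotonicity we may discard any plus sites we do not need. For (a) and (b), apply Lemma 4 with empty initial diagrams and zones $Z(k/2,k/2)$. In (b), each corner process stays in its zone and ends empty with probability at least $c_0/2$.

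For (c), use the zones $Z(3k/2,3k/2)$. Their coordinates are less than $3k/4$, so they are well separated. Initially $V,V'\le k^2\theta^k$, and the same argument applies.

For (d), fix a large integer $J$ and choose one seed on each side. On each side of $Q_{k+1}$, take the interval of $2J+1$ sites centred at the level of the seed. Prescribe the following during $[0,1]$:

- There are no marks at the four seeds or at the four corners of $Q_k$.
- Every other site of the intervals gets exactly one mark, a weak up mark. These occur in order from the centres outwards.

This has probability at least $c(J)>0$. It leaves $Q_k$ and the four intervals plus at time $1$.

The rest of $Q_{k+1}$ consists of four hooks. In the coordinates of a corner, the two adjacent interval centres are $(a+1,0)$ and $(0,b+1)$, with $a,b\in[0.9k,1.1k]$. The hook is
$$\{(i,0):0\le i\le a-J\}\cup\{(0,j):0\le j\le b-J\}.$$
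Give it the zone $Z(2a,2b)$. In this zone $v_1\le a-1$, $v_2\le b-1$ and $v_1+v_2<1.5k$. The four zones are therefore at mutual distance at least $4$.

The hook has $V\le C(\theta^{2a-2J}+\theta^b)$, and symmetrically for $V'$. By Lemma 4(a), it leaves its zone by time $k^2$ with probability at most $C\theta^{-2J}+o(1)$. Choose $J$ so that this is below $c_0/2$ for large $k$. Lemma 4(b) then gives the lower bound $c(J)(c_0/2)^4$. ∎

**Lemma 6.** *Let $k$ be large, $Q_k\subset\sigma_0$ and $s\ge0$. The probability that $\sigma$ is $k$-seeded throughout $[s,s+2k^3]$, but contains $Q_{k+1}$ at no time in this interval, is at most $e^{-ck}+8s\theta^{-k/2}$.*

*Proof.* Split the interval into $k$ periods of length $2k^2$. Suppose $\sigma$ contains $Q_k^\circ$ at the start of a period. By Lemma 5(c) and (d), with conditional probability at least $c_1^2$, it is either not $k$-seeded at the midpoint or contains $Q_{k+1}$ at the end. With Lemma 5(a), this gives the bound $(1-c_1^2)^k+8(s+2k^3)\theta^{-k/2}$. ∎

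## 4. Condition $(*)$ implies fixation at plus

Let $G(r,s)$ be the following increasing event: at every time in $[s,s+r^{21}]$, each of the sets
$$\{j,j+1\}\times[-3r,3r],\qquad1\le j\le r,$$
contains a plus site.

**Lemma 7.** *Fix $\gamma>0$. For all large $r$ and all $s\le e^r$, if $\mathbb P(G(r,s))\ge e^{-\gamma r}$, then there is a deterministic $s'\le s+r^{21}$ with*
$$\mathbb P(Q_{r^5}\subset\sigma_{s'})\ge e^{-5\gamma r^5}.$$

*Proof.* For $0\le i\le I:=r^4-r$, put $k_i=r^2+ir$ and $s_i=s+2ir^{16}$. Then $k_I=r^5$ and $s_I\le s+r^{21}$.

For $i<I$, restart the process at time $s_i$ from $\sigma_{s_i}\cup Q_{k_i}$, using the same marks. Let $E_i$ be the event that this process contains $Q_{k_{i+1}}$ at time $s_{i+1}$. This event is increasing.

Translate $G(r,s)$ by $k_ie_1$ and take its four rotations about the origin. By Harris's inequality, all four occur with probability at least $e^{-4\gamma r}$. When they do, the restarted process is $k$-seeded throughout $[s_i,s_{i+1}]$ for all $k_i\le k<k_{i+1}$.

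Apply Lemma 6, with no waiting time, at $r$ successive stopping times. Each step takes time at most $2r^{15}$. Then apply Lemma 5(b) for the time remaining until $s_{i+1}$. We obtain
$$\mathbb P(E_i)\ge c_1\bigl(e^{-4\gamma r}-re^{-cr^2}\bigr)\ge\tfrac12c_1e^{-4\gamma r}.$$

Lemma 5(b) also gives $\mathbb P(Q_{k_0}\subset\sigma_s)\ge c_1p^{9r^4}$. If this event and all the $E_i$ occur, then $Q_{r^5}\subset\sigma_{s_I}$. By Harris's inequality, this has probability at least
$$c_1p^{9r^4}\bigl(\tfrac12c_1e^{-4\gamma r}\bigr)^{r^4}\ge e^{-5\gamma r^5}$$
for large $r$. ∎

**Lemma 8.** *Suppose $\mathbb P(S_n\subset\sigma_t)>e^{-\gamma n}$ for some $n,t$. Then, for large $T$, there is an event $F_T$ such that:*

- *$F_T$ depends only on the initial spins and marks in $Q_{(\log T)^5}$;*
- *on $F_T$, the origin is plus throughout $[(\log T)^5,T]$;*
- *$\mathbb P(F_T)\ge T^{-20\gamma/\log\theta-o(1)}$.*

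*Proof.* Write $\mathbb P(S_n\subset\sigma_t)=e^{-\gamma_0n}$, where $\gamma_0<\gamma$. By Harris's inequality, the strip $\{0,\dots,r+1\}\times\{0,1\}$ is plus at time $t$ with probability at least $e^{-\gamma_0(r+2+n)}$.

Let $h=\lfloor r^{1/3}\rfloor$, and apply Lemma 5(a) to initially plus squares $Q_h$ and $Q_h((r+1)e_1)$. This shows that the four end sites of the strip are plus throughout $[0,t+r^{21}]$ with probability at least $e^{-Cr^{2/3}}$.

If both events occur, the strip stays plus during $[t,t+r^{21}]$, since each of its other sites has three neighbours in it. Harris's inequality gives $\mathbb P(G(r,t))\ge e^{-\gamma r}$ for all large $r$.

By Lemma 7, $Q_{r^5}$ is plus at some deterministic time $s'\le r^{22}$ with probability at least $e^{-5\gamma r^5}$. By (2), the same holds with at least half that probability for the process started from $\sigma_0\cap Q_{r^{23}}$. By Lemma 5(a), this smaller process contains the origin throughout $[r^{22},\theta^{r^5/4}]$ with probability at least $\frac14e^{-5\gamma r^5}$.

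Let $F_T$ be this last event, with $r=\lceil(4\log T/\log\theta)^{1/5}\rceil$. ∎

*Remark.* Taking $t=0$ and $\gamma\downarrow2\log(1/p)$ gives $\rho(T)\ge T^{-120\log(1/p)/\log\lambda-o(1)}$ for every $p>0$.

**Proposition 9.** *If $(*)$ holds, the process fixates at plus.*

*Proof.* Apply Lemma 8 with $\gamma=\delta$ and $T=(k+1)^4$. Then $\mathbb P(F_T)\ge k^{-4/5-o(1)}$. Each of the four sets in the definition of $k$-seeded contains $k^{1-o(1)}$ sites whose translates of $F_T$ are independent. Hence, for large $k$,
$$\mathbb P\bigl(\sigma\text{ is $k$-seeded throughout }[k^4,(k+1)^4]\bigr)\ge1-e^{-k^{1/10}}.$$

Let $\sigma'\supset\sigma$ be the process started from $\sigma_0\cup Q_{k_0}$, and let $\tau_k$ be the first time it contains $Q_k$. Apply Lemma 6 at time $\tau_k$, with waiting time $k^4-\tau_k$. This gives
$$\mathbb P\bigl(\tau_k\le k^4,\ \tau_{k+1}>(k+1)^4\bigr)\le e^{-k^{1/10}}+e^{-ck}+8k^4\theta^{-k/2}.$$
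So, for large $k_0$, with positive probability $\tau_k\le k^4$ for all $k\ge k_0$.

On this event, Lemma 5(a) and the Borel–Cantelli lemma show that $Q_{k/2}\subset\sigma'_u$ throughout $[k^4,(k+1)^4]$ for all large $k$. Thus, with positive probability, every site is eventually plus in $\sigma'$.

The law of $\sigma'$ is that of $\sigma$ conditioned on $Q_{k_0}\subset\sigma_0$, so the same holds for $\sigma$. The event that every site is eventually plus is translation invariant. By ergodicity it has probability one. ∎

## 5. Calm configurations

Call a configuration *$K$-calm at $x$* if no sequence of at most $K$ legal flips at sites of $Q_K(x)$ contains a lowering flip. Failure of calmness is our quantitative version of the "eventually absent" patterns of [CDN].

**Lemma 10.** *For $K\ge1$ and $s\ge0$,*
$$\int_0^\infty\mathbb P(\sigma_u\text{ is not $K$-calm at }0)\,du\le e^{CK^2},$$
$$\mathbb P(\sigma_u\text{ is not $K$-calm at $0$ for some }u\ge s)\le e^{CK^2}\rho(s).$$

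*Proof.* Given a configuration that is not calm, choose a sequence of flips that witnesses this. Ask that the marks in $Q_{K+1}$ during the next unit of time be exactly the corresponding weak marks, in order. This has probability at least
$$e^{-2|Q_{K+1}|}(1-q)^K/K!\ge e^{-CK^2},$$
and it produces a lowering flip in $Q_K$.

For the first bound, integrate over time and use (3). For the second, apply the strong Markov property at the first non-calm time $u\ge s$, and use (3) again. ∎

A *tab* is a maximal run of equal spins in a row or column, all of whose neighbours on one of the two adjacent lines have the opposite spin. Flipping the sites of a finite tab in order from one end is legal, and the last flip is lowering.

**Lemma 11.** *Let $n$ be large. If $\eta$ is $n^5$-calm at $0$ and $0\in\eta$, then $\eta\cap Q_{n^5}$ contains a horizontal or vertical copy of $S_n$.*

*Proof.* Put $L=n^2$. Perform legal flips from plus to minus in $Q_{2L}$ for as long as possible, and call the result $\xi\subset\eta$. There are at most $|Q_{2L}|\le n^5-n$ such flips, so none is lowering. Every site of $\xi\cap Q_{2L}$ has at least three neighbours in $\xi$.

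*Case 1: there is $z\in\xi\cap Q_L$.* If $Q_n(z)\subset\xi$, we are done. Otherwise, after a rotation, there is $y\in\xi\cap Q_n(z)$ with $y+e_2\notin\xi$. Let $I\ni y$ be the maximal horizontal interval with $I\subset\xi$ and $(I+e_2)\cap\xi=\emptyset$. Each site of $I\cap Q_{2L}$ has its left, right and lower neighbours in $\xi$.

If $|I|<n$, then by maximality $I+e_2$ is a tab, which contradicts calmness. So $|I|\ge n$. Then $n$ consecutive sites of $I$ containing $y$, with the sites below them, form the required copy.

*Case 2: $\xi\cap Q_L=\emptyset$.* From each $x\in\eta\cap Q_L$, draw arrows to the two neighbours that were plus when $x$ was flipped. No edge carries two arrows.

Put $A_j=\eta\cap Q_j$ and $a_j=|A_j|$, and let $j<L$. At most $a_{j+1}-a_j$ arrows leave $A_j$. So $A_j$ spans at least $2a_j-(a_{j+1}-a_j)$ edges. Its edge boundary in $\mathbb Z^2$ therefore has at most $2(a_{j+1}-a_j)$ edges.

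Suppose $A_L$ contains no translate of $S_n$. For each $x\in A_j$, the translate with lower left corner $x$ then contains a boundary edge of $A_j$. Each edge lies in at most $2n$ translates, so $a_j\le4n(a_{j+1}-a_j)$. Since $a_0=1$, we get
$$a_L\ge\bigl(1+\tfrac1{4n}\bigr)^{n^2}>|Q_L|$$
for large $n$. This is impossible. ∎

There is a *saddle at $z$* if one of the following holds:

- $z$ belongs to a $2\times2$ square whose spins form a checkerboard;
- the two horizontal neighbours of $z$ have one spin, and its two vertical neighbours have the other.

**Lemma 12.** *Let $h\ge3$. Suppose $\eta$ has a saddle at $z$ and is $9h^2$-calm at $z$. Then $\eta\cap Q_{2h+1}(z)$ contains two translates of $Q_h$ whose union meets all but at most one of the columns within distance $2h$ of $z$, and all but at most one of the rows within that distance.*

*Proof.* We show that near $z$ the configuration consists of four quadrants $P_1,\dots,P_4$ of alternating spin.

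In the checkerboard case, translate the checkerboard to $\{0,1\}^2$. Let the $P_i$ be the four quadrants with these corners that partition $\mathbb Z^2$, and put $B_j=[1-j,j]^2$.

In the other case, take $z=0$ and $B_j=Q_j$. By symmetry, assume the horizontal neighbours are plus. The centre can be given either spin by at most one legal flip.

With the centre plus, calmness shows that the two upper corners of $Q_1$ are not both plus, and neither are the two lower corners. With the centre minus, it shows that the two left corners are not both minus, and neither are the two right corners. So, after a reflection, $\eta$ agrees on $Q_1\setminus\{0\}$ with the pattern that is

- plus on $P_1=\{x\ge1,y\ge0\}$ and $P_3=\{x\le-1,y\le0\}$;
- minus on $P_2=\{x\le0,y\ge1\}$ and $P_4=\{x\ge0,y\le-1\}$.

In both cases the quadrant pattern holds on $B_1$. Suppose it holds on $B_j$, where $j\le2h$, and fix $i$. If there is a centre, give it the spin opposite to that of $P_i$. Then flip the sites of $P_i\cap B_j$ in order of increasing $\ell^1$-distance from the corner of $P_i$.

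At its turn, each site disagrees with its two neighbours in the directions of the sides of $P_i$, so the flip is legal. It is not lowering, so the other two neighbours have the spin of $P_i$. Doing this for each $i$ proves the pattern on $B_{j+1}$, except at its four corners. Repeating the argument with $P_i\cap B_{j+1}$, minus its outermost corner, proves it there too.

Each sequence used starts from $\eta$ and has at most $(2h+2)^2+1\le9h^2$ flips. So the pattern holds on $B_{2h+1}$. Take the squares of side $2h+1$ at the corners of the two plus quadrants. ∎

The next lemma says that plus sites in a calm region cannot retreat far.

**Lemma 13.** *Let $m$ be large, $T\ge1$ and $x\in\sigma_0$. Outside an event of probability at most $24T\theta^{-m}$, the following holds. If $\sigma_u$ is $m^3$-calm at every site of $Q_{2m}(x)$ for all $u\le T$, then, for all $u\le T$, every union of two adjacent columns or two adjacent rows that contains $x$ meets $\sigma_u\cap Q_{7m}(x)$.*

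*Proof.* We work on the event that the calmness hypothesis holds. Let $\tau$ be the first time there is a saddle at a site of $Q_{2m}(x)$.

*After $\tau$.* If $\tau\le T$, apply Lemma 12 at time $\tau$ with $h=2m$. By Lemma 5(a), the middle rows and columns of the two squares stay plus until time $T$, except with probability at most $16T\theta^{-m}$. This gives the conclusion on $[\tau,T]$.

*Before $\tau$.* In each of the four quadrants with corner $x$, run a corner process from the empty diagram, using the same marks as $\sigma$. By Lemma 4(a), except with probability at most $8T\theta^{-m}$, all four stay in $\{v_1+v_2<m\}$ until time $T$. Assume that they do.

Consider a time interval before $\tau$, within $[0,T]$, that begins with a flip of $x$ to minus and during which $x$ stays minus. At that flip $x$ has exactly two plus neighbours. They lie in perpendicular directions, since there is no saddle. Choose coordinates in which $x=0$ and these neighbours are $e_1,e_2$. Let $Y$ be the corresponding corner process.

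Let $D$ be the set of sites reachable from $x$ by paths of minus sites with steps $e_1,e_2$. We claim that
$$D\subset Y\quad\text{throughout the interval.}\tag{4}$$
This implies that the row and the column of $x$ each contain a plus site within distance $m$, which proves the lemma.

At the start, $D=\{x\}$. The flip was caused by a weak down mark, so $x\in Y$. The inclusion can later fail only when $Y$ loses a cell or $D$ gains sites.

Suppose a weak up mark removes a cell $v\in D$ from $Y$. Then $v+e_1$ and $v+e_2$ are outside $Y$, hence outside $D$, hence plus. The mark therefore turns $v$ plus, and (4) is preserved.

The set $D$ gains sites only when some $y=v+e_i$ with $v\in D$ flips to minus. By symmetry let $i=1$. By calmness, $y$ has exactly two minus neighbours, so the mark is a weak down mark. One of these neighbours is $v$. Since there is no saddle at $y$, the site $y+e_1$ is plus. There are two cases.

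*(i) $y+e_2$ is minus.* Then $v+e_2$ is minus, since otherwise there was a checkerboard just before the flip. Hence $y+e_2\in D\subset Y$, and so $y\in Y$. The only site that $D$ gains is $y$.

*(ii) $y-e_2$ is minus and $y+e_2$ is plus.* Again $D$ gains only $y$. It suffices to show that $y$ is in $Y$ or is addable to $Y$. This is clear if $y_2=0$.

If $y_2>0$, a directed minus path from $x$ to $v$ enters the row of $v$ at a site $v'$ with $v'-e_2\in D$. The segment from $v'$ to $v$ is minus. The segment from $v'-e_2$ to $y-e_2$ has minus endpoints. A maximal plus run inside it would be a tab of length less than $m$, which calmness forbids. So this segment is all minus, and $y-e_2\in D\subset Y$. Since also $y-e_1\in Y$, the site $y$ is in $Y$ or is addable.

This proves (4). ∎

## 6. Failure of $(*)$ implies fixation at minus

Let $[A]$ be the bootstrap closure of $A$, obtained by repeatedly adding sites that have at least two neighbours in the set. Put $\Lambda=Q_{r+1}$. Call a configuration *$r$-spread* if, after some lattice rotation about the origin, it meets $\{j,j+1\}\times[-r-1,r+1]$ for every $1\le j\le r$.

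**Lemma 14.** *Suppose $\sigma_s\cap\Lambda=\emptyset$. Let $\tau$ be the first time after $s$ at which $0\in[\sigma_\tau\cap\Lambda]$. If $\tau<\infty$, then $\sigma_\tau$ is $r$-spread.*

*Proof.* The flip at time $\tau$ enlarges the closure. It therefore occurs at a site with a neighbour outside $\Lambda$.

Suppose $\sigma_\tau$ is not $r$-spread. Then on each of the four sides of the origin there are two adjacent lines of $\Lambda$ that contain no plus site. The closure never enters such a pair of lines. The four pairs enclose a rectangle $R\ni0$ in the interior of $\Lambda$, so $0\in[\sigma_\tau\cap R]$. But no site of $R$ flips at time $\tau$. This contradicts the minimality of $\tau$. ∎

**Proposition 15.** *If $(*)$ fails, the process fixates at minus.*

*Proof.* We have $\mathbb P(S_n\subset\sigma_u)\le e^{-\delta n}$ for all $n,u$. We draw two consequences.

First, $Q_N$ contains a translate of $S_{2N+1}$. So Lemma 7 with $\gamma=\delta/5$ shows that
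$$\mathbb P(G(r,s))<e^{-\delta r/5}\qquad\text{for all large $r$ and all }s\le e^r.\tag{5}$$

Second, Lemma 11 gives
$$\rho(u)\le\mathbb P(\sigma_u\text{ is not $n^5$-calm at }0)+2|Q_{n^5}|e^{-\delta n}.$$
Take $n=\lfloor(\log t)^{1/11}\rfloor$ and average over $u\in[t/2,t]$. By Lemma 10, the average of the first term is at most $2e^{Cn^{10}}/t$. So for large $t$ there is a deterministic $u_0\in[t/2,t]$ with
$$\rho(u_0)\le\varepsilon:=\exp\bigl(-(\log t)^{1/12}\bigr).$$

Put $r=\lceil(\log t)^2\rceil$ and $m=\lfloor(\log t)^{1/100}\rfloor$. Let $\tau$ be the first time $u\ge u_0$ with $0\in[\sigma_u\cap\Lambda]$. Consider four events.

1. The set $\sigma_{u_0}$ meets $\Lambda$. This has probability at most $Cr^2\varepsilon$.
2. At some time $u\ge u_0$, the configuration is not $m^3$-calm at some site of $Q_{3r}$. By Lemma 10, this has probability at most $Cr^2e^{Cm^6}\varepsilon$.
3. We have $\tau<\infty$, and the exceptional event of Lemma 13, applied from time $\tau$ with $T=r^{21}+1$, occurs for some $x\in\sigma_\tau\cap\Lambda$. This has probability at most $Cr^{23}\theta^{-m}$.
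4. A rotation of $G(r,s)$ occurs for some integer $s\le2t+1$. By (5), this has probability at most $Cte^{-\delta r/5}$.

Suppose the origin is plus at some time in $[t,2t]$, and none of the first three events occurs. Then $\tau\le2t$, and $\sigma_\tau$ is $r$-spread by Lemma 14. Since $r+1+7m\le3r$, Lemma 13 shows that a rotation of $G(r,\lceil\tau\rceil)$ occurs. So the fourth event occurs.

Adding the four bounds gives, for large $t$,
$$\mathbb P(0\in\sigma_u\text{ for some }u\in[t,2t])\le\exp\bigl(-c(\log t)^{1/100}\bigr).$$
This is summable along $t=2^i$. The Borel–Cantelli lemma completes the proof. ∎

Propositions 9 and 15 prove Theorem 1(a). The case $p=0$ is trivial.

## 7. Proof of Theorem 2

Now let $d\ge2$, $q<1$ and $\beta=3/(1-q)$. Constants in this section depend only on $d$.

A droplet can live for a time exponential in its shortest side, so it can be reached by a droplet that started far away. We show that such a merger wastes an amount of side length that pays for the distance travelled.

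### Lifetimes

For a box $B$, let $w(B)$ be the number of sites along its shortest side. Put $M(B)=|B|\beta^{w(B)}$, and let $T_B$ be the extinction time of $\sigma^B$.

**Lemma 16.** *For every integer $k\ge0$, $\mathbb P(T_B>2kM(B))\le2^{-k}$.*

*Proof.* Order the lines of $B$ parallel to a shortest side lexicographically. Once a line and all its predecessors are minus, they stay minus, since their sites have at most $d-1$ plus neighbours.

In the first line that is not all minus, let $H$ be the length of the initial minus segment. The next site has at least $d$ minus neighbours, so $H$ increases at rate at least $1-q$. Within the segment only the last site can turn plus, so $H$ decreases only by one, at rate at most $1$. The drift of $\beta^H$ is therefore at least
$$\beta^H\bigl((1-q)(\beta-1)-1\bigr)\ge1.$$
So this line becomes minus in expected time at most $\beta^{w(B)}$, and $\mathbb ET_B\le M(B)$. Now use Markov's inequality, and iterate by monotonicity. ∎

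### Admissible sets

Two disjoint finite sets $A_1,A_2$ *meet* if, at some time $u$, the sets $\sigma_u^{A_1}$ and $\sigma_u^{A_2}$ contain sites at $\ell^1$-distance at most $2$.

Define *admissible* sets recursively. Singletons are admissible, and so is the union of two disjoint admissible sets that meet. Admissibility depends only on the marks. Let $B(A)$ be the smallest box containing $A$.

If $A_1$ and $A_2$ meet, then in each coordinate there is at most one integer between the projections of their boxes. So side length plus one is subadditive under mergers. In particular, each side of $B(A)$ has at most $2|A|-1$ sites when $A$ is admissible.

**Proposition 17.** *For all $n\ge1$,*
$$\mathbb P(\text{there is an admissible }A\subset\sigma_0\text{ with }0\in A,\ |A|=n)\le(\beta^Cp)^n.$$

*Proof.* Lengths and distances below are in $\ell^\infty$.

**Step 1: exceptional marks.** For $j\ge6$, put $L=2^j$ and $u_j=L/(120d)$. Call $y$ *$j$-bad* if one of the following holds:

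- some box $B\ni y$ has $M(B)\le\sqrt L$ and $T_B>u_j$;
- some chain of length $L/4$ during $[0,u_j]$ ends in $Q_{L/4}(y)$.

This event depends only on the marks in $Q_{L/2}(y)$.

Tile $\mathbb Z^d$ by cubes of side $2^j$, called $j$-blocks. Call a $j$-block bad if it contains a $j$-bad site. By Lemma 16, (2) and a union bound, a $j$-block is bad with probability at most $\varepsilon_j=C\exp(-c2^{j/2})$. For each $j$, the blocks split into $3^d$ classes within which these events are independent.

For a fixed finite set $X$, let $U(X)$ be the number of bad blocks, of all scales $j\ge6$, that meet $X$. Apply Hölder's inequality with exponent $3^dj^2$ for each class at scale $j$. The reciprocals of these exponents sum to less than $1$. Hence, for every $a>0$,
$$\mathbb Ee^{aU(X)}\le\exp\Bigl(|X|\sum_{j\ge6}\varepsilon_je^{a3^dj^2}\Bigr)\le C(a)^{|X|}.\tag{6}$$

We need the following consequence of the definition:
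$$\begin{gathered}\text{if $A_1,A_2$ meet, $y\in A_2$ is not $j$-bad, and $M(B(A_2))\le2^{j/2}$,}\\ \text{then }\operatorname{dist}(y,A_1)\le2^j.\end{gathered}\tag{7}$$
Indeed, they meet at a time $u\le T_{B(A_2)}\le u_j$. At that time $\sigma^{A_1}_u$ contains a site in $Q_{\sqrt L+2}(y)\subset Q_{L/4}(y)$. A chain leads from $A_1$ to this site, and its length is less than $L/4$.

**Step 2: links.** Let $A$ be admissible with $|A|=n$, and fix a binary tree of mergers that produces it. At each merger, label the two parts so that $|A_1|\ge|A_2|=:k$, and write $B_i=B(A_i)$. Call the merger *nested* if some coordinate projection of $B_2$ is contained in that of $B_1$. Then
$$\sum_{\text{mergers}}\log_2(2k)\le6n,\qquad\sum_{\text{nested mergers}}w(B_2)\le2dn.\tag{8}$$

For the first bound, note that the smaller parts with size in $[2^i,2^{i+1})$ are pairwise disjoint. So there are at most $2^{-i}n$ of them.

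For the second, consider the sum over all coordinates of side length plus one. It equals $2d$ for a singleton and is subadditive under mergers. A nested merger loses at least $w(B_2)$.

Let $X$ be the set of corners of the boxes of all sets in the tree. Then $A\subset X$ and $|X|\le2^{d+1}n$. The *root* of a singleton is its element, and the root of $A_1\cup A_2$ is the root of $A_1$. At each merger, draw the following directed links.

- Link each corner of $B(A_1\cup A_2)$ to the corresponding corner of $B_1$. These links have length at most $2k$.
- If the merger is not nested, then in every coordinate an endpoint of the projection of $B_1$ is within distance $2$ of the projection of $B_2$. So some corner of $B_1$ is within distance $2k$ of the root of $A_2$. Link that root to this corner.
- If the merger is nested, link the root of $A_2$ to a nearest site of $A_1$.

By induction, every point of $X$ has a directed path to the root of $A$.

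Give links of the first two kinds the *rank* $\lceil\log_2(2k)\rceil$. Give links of the third kind the rank $6+\lceil2\log_2M(B_2)\rceil$. Since $M(B_2)\le(2k)^d\beta^{w(B_2)}$, the bounds (8) show that the ranks sum to at most $C_1n\log\beta$. By (7), a link longer than $2^j$ either has rank greater than $j$ or starts at a $j$-bad site.

Let $N_j(X)$ be the number of components of $X$ when points at distance at most $2^j$ are joined, and put
$$b(X)=\sum_{j\ge0}(N_j(X)-1).$$
Every component that does not contain the root has an outgoing link longer than $2^j$. Points of different components lie in different $j$-blocks. So $N_j(X)-1$ is at most the number of links of rank greater than $j$, plus the number of bad $j$-blocks that meet $X$. Summing over $j$ gives
$$b(X)\le C_1n\log\beta+U(X).\tag{9}$$

**Step 3: counting.** By Kruskal's algorithm, a minimal spanning tree of $X$ has exactly $N_j(X)-1$ edges longer than $2^j$. So the integers $j_e=\lceil\log_2|e|\rceil$, over its edges $e$, sum to $b(X)$.

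A set $X\ni0$ with $|X|=\ell$ and $b(X)=b$ can therefore be specified by:

- a rooted plane tree, in at most $4^\ell$ ways;
- the integers $j_e$, in at most $2^{\ell+b}$ ways;
- the displacements along the edges, in at most $3^{d\ell}2^{db}$ ways.

So there are at most $\kappa^{\ell+b}$ such sets, for some $\kappa=\kappa(d)$.

On the event in the proposition, some $X\ni0$ with $|X|\le2^{d+1}n$ satisfies (9) and contains at least $n$ initially plus sites. For fixed $X$, these two requirements are independent, and the second has probability at most $2^{|X|}p^n$. Use (6) with $e^a=2\kappa$, Markov's inequality and a union bound. The probability is at most
$$\sum_{\ell\le2^{d+1}n}\ \sum_{b\ge0}\kappa^{\ell+b}\,2^\ell p^n\,C(a)^\ell\,(2\kappa)^{C_1n\log\beta-b}\le(\beta^Cp)^n.\qquad∎$$

### Completion of the proof

Choose $C_d$ large and let $p\le\beta^{-C_d}$. If $A$ is admissible and $0\in B(A)$, then $A\subset Q_{2|A|-2}$. Proposition 17 and translation invariance give
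$$\begin{aligned}&\mathbb P(\text{there is an admissible }A\subset\sigma_0\text{ with }0\in B(A),\ |A|\ge n)\\&\qquad\le\sum_{k\ge n}(4k)^d(\beta^Cp)^k\le p^{n/2}.\end{aligned}\tag{10}$$
So almost surely each site lies in the boxes of only finitely many admissible subsets of $\sigma_0$.

Partition $\sigma_0$ into singletons. Run through a list in which every pair of sites appears infinitely often. Whenever the two sites lie in distinct classes that meet, merge these classes. By (10), the class of each site stabilises. We obtain a partition of $\sigma_0$ into finite admissible classes, no two of which meet.

At any time, the closed neighbourhood of a site intersects $\sigma_u^A$ for at most one class $A$. So the union of these processes obeys the update rules, and therefore
$$\sigma_u=\bigcup_A\sigma_u^A.$$

Outside the event in (10), every class whose box contains the origin lies in $Q_{2n}$. The origin is then minus after time $T_{Q_{2n}}$.

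Take $n=\lfloor\log t/(10\log\beta)\rfloor$. For large $t$ we have $M(Q_{2n})\le\sqrt t$, and Lemma 16 gives
$$\mathbb P(0\in\sigma_u\text{ for some }u\ge t)\le p^{n/2}+2^{-\lfloor\sqrt t/2\rfloor}\le t^{-\log(1/p)/(30\log\beta)}.$$
This proves Theorem 2. ∎

## 8. Proofs of Theorem 1(b) and Corollary 3

Fix $d=2$ and $q\in(\frac12,1)$. For fixed $n$ and $t$, the probability $\mathbb P(S_n\subset\sigma_t)$ is nondecreasing in $p$. By (2), it is also continuous in $p$. So the set of $p\in[0,1]$ satisfying $(*)$ is an interval $(p_c(q),1]$. Theorem 1(a) gives fixation at plus on this interval and at minus on its complement.

Theorem 2 gives $p_c(q)>0$. At $p=\frac12$, comparison with the symmetric dynamics gives $\rho(t)\ge\frac12$ for all $t$. This rules out fixation at minus, so $p_c(q)<\frac12$. Theorem 1(b) is proved.

It follows that $q_c(\frac12,2)\le\frac12$. For $p=\frac12$ and $q\le\frac12$ we have $\rho(t)\le\frac12$, so equality holds.

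Finally, let $d\ge2$ and $0<p<6^{-C_d}$. Theorem 2 applies with $q=1-3p^{1/C_d}>\frac12$. Monotonicity in $q$ and (1) give
$$\tfrac12<1-3p^{1/C_d}\le q_c(p,d)<1.$$
This proves Corollary 3. ∎

## References

[AL] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988).

[CDN] F. Camia, E. De Santis and C. M. Newman, Clusters and recurrence in the two-dimensional zero-temperature stochastic Ising model, *Ann. Appl. Probab.* 12 (2002).

[DPS] M. Damron, L. Petrov and D. Sivakoff, Coarsening model on $\mathbb Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP, *Comm. Math. Phys.* 362 (2018); arXiv:1708.05806.

[FSS] L. R. Fontes, R. H. Schonmann and V. Sidoravicius, Stretched exponential fixation in stochastic Ising models at zero temperature, *Comm. Math. Phys.* 228 (2002).

[G] J. Gärtner, Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes, *Stochastic Process. Appl.* 27 (1988).

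[GNS] A. Gandolfi, C. M. Newman and D. L. Stein, Zero-temperature dynamics of $\pm J$ spin glasses and related models, *Comm. Math. Phys.* 214 (2000).

[GS] R. Gheissari and A. Sly, Rapid phase ordering of Ising dynamics on $\mathbb Z^2$, arXiv:2605.08052 (2026).

[L] H. Lacoin, The scaling limit for zero temperature planar Ising droplets: with and without magnetic fields, arXiv:1210.2597.

[LP] G. Last and M. Penrose, *Lectures on the Poisson Process*, Cambridge University Press, 2017.

[M] R. Morris, Zero-temperature Glauber dynamics on $\mathbb Z^d$, *Probab. Theory Related Fields* 149 (2011).

[NNS] S. Nanda, C. M. Newman and D. L. Stein, Dynamics of Ising spin systems at zero temperature, in *On Dobrushin's Way: From Probability Theory to Statistical Physics*, American Mathematical Society, 2000.
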